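\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\makeatletter
\renewcommand{\subsubsection}{\@startsection{subsubsection}{3}{\parindent}%
{-\baselineskip}{-0.5em}{\bfseries}}
\makeatother
\newcommand{\para}[1]{\subsubsection{\normalfont\itshape #1. ---}}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\hG}{\hat{\mathbf G}}
\newcommand{\LG}{{}^{L}\mathbf G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ev}{\mathrm{ev}}
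\newcommand{\simto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ind}{ind}

\title{Functoriality for blocks of $p$-adic linear groups, without types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dat has proved that a morphism of $L$-groups of $\GL$-type which
identifies the centralizers of two inertial parameters gives rise to an
equivalence between the corresponding Bernstein blocks, compatible with
the Langlands transfer. We give a short proof. Each block is shown to be
the module category of an algebra of divided difference operators defined
on the dual side, so that the theorem becomes a transport of structure.
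The algebra is found by computing one determinant on the Whittaker
coinvariants of Bernstein's progenerator. No types, intertwining integrals
or Plancherel measures are used, nor any earlier description of blocks by
Hecke algebras.
\end{abstract}

\tableofcontents

\section{Main statements}

Throughout, $F$ is a $p$-adic field whose residue field has $q$ elements.
We write $G$ for the group of $F$-points of a reductive group $\bG$, and
$\Rep(G)$ for its category of smooth representations. The coefficient
field in \cite{Dat} is $\overline{\mathbb Q}_\ell$, taken with the discrete
topology; we identify it with $\C$ once and for all.

It has been known since the work of Bushnell and Kutzko \cite{BK} that the
Bernstein blocks of general linear groups fall into very few equivalence
classes. Dat \cite{Dat} showed that these coincidences are governed by
morphisms of $L$-groups. His proof reduces an arbitrary morphism to a list
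of special ones, and then appeals to the theory of simple types. Our aim is
to prove the same theorem without the reductions and without the types.

\subsection{The transfer of blocks}

\para{Inertial parameters}
Let $\bG$ be of \emph{$\GL$-type}, that is,
$\bG=\prod_j\Res_{F_j|F}\GL_{n_j}$ for some finite extensions $F_j$ of $F$,
and let $\LG=\hG\rtimes W_F$. We fix a geometric Frobenius $\Fr\in W_F$ and
let $v:W_F\to\Z$ be the homomorphism that is trivial on the inertia group
$I_F$ and takes $\Fr$ to $1$. Class field theory is normalized so that
$\Fr$ corresponds to a uniformizer.

An \emph{$L$-parameter} is a pair $(\varphi,N)$, where $\varphi:W_F\to\LG$
is a continuous section with semisimple values and $N\in\Lie\hG$ satisfies
$\Ad(\varphi(\gamma))N=q^{-v(\gamma)}N$. The local Langlands correspondence
\cite{HT,Hen} and Shapiro's bijection \cite[8.4]{Bor} match
$\hG$-conjugacy classes of $L$-parameters with irreducible representations
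of $G$.

An \emph{inertial parameter} is a section $\phi:I_F\to\LG$ that is the
restriction of such a $\varphi$. We write $C_{\hG}(\phi)$ for the
centralizer of its image in $\hG$. The category $\Rep_\phi(G)$ is formed by
the smooth representations whose irreducible subquotients all have a
parameter extending $\phi$.

\para{Dat's theorem}\label{main}
A morphism of $L$-groups $\xi:\LG'\to\LG$ acts on parameters by
$(\varphi',N')\mapsto(\xi\circ\varphi',d\xi(N'))$. The resulting map
$\xi_*$ on irreducible representations is the Langlands transfer. The
following is \cite[Theorem 1.1.2]{Dat}.

\begin{thm}
Let $\bG'$ and $\bG$ be of $\GL$-type, let $\xi:\LG'\to\LG$ be a morphism
of $L$-groups, let $\phi'$ be an inertial parameter of $\bG'$, and put
$\phi=\xi\circ\phi'$. If $\xi$ maps $C_{\hG'}(\phi')$ isomorphically onto
$C_{\hG}(\phi)$, then there is an equivalence
$\Rep_{\phi'}(G')\simto\Rep_\phi(G)$ that sends every irreducible $\pi'$ to
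$\xi_*(\pi')$.
\end{thm}

\subsection{The algebra of an inertial parameter}

The centralizers above are products of general linear groups, but an
isomorphism between them need not respect the factors: think of
$(g,z)\mapsto(zg,z)$ on $\GL_2\times\GL_1$. For this reason we describe
$\Rep_\phi(G)$ without using coordinates.

\para{Definition}\label{algebra}
Put $C=C_{\hG}(\phi)$ and choose a Borel pair $(B,T)$ in $C$. The elements
$t\in\LG$ above $\Fr$ such that
\[
 t\,\phi(\gamma)\,t^{-1}=\phi(\Fr\,\gamma\,\Fr^{-1})
 \qquad\text{for all }\gamma\in I_F
\]
normalize $C$ and form one coset of $C$. Each of them defines an extension
$\varphi_t$ of $\phi$ to $W_F$, with $\varphi_t(\Fr)=t$. Those that
normalize $(B,T)$ form one coset $\cF$ of $T$. Let $A$ be the ring of
regular functions on $\cF$ that are invariant under conjugation by $T$.

All $t\in\cF$ induce the same permutation of the simple roots of $C$. Let
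$S$ be its set of orbits. To $a\in S$ we attach
\begin{itemize}
\item the number $Q_a=q^{|a|}$;
\item the function $\alpha_a\in A$ whose value at $t$ is the scalar by
which $\Ad(t)^{|a|}$ acts on the root spaces of the roots in $a$;
\item the product $s_a$ of the (commuting) reflections in the roots in $a$.
Its representatives in $N_C(T)$ act on $\cF$ by conjugation, so that $s_a$
acts on $A$.
\end{itemize}
Consider the operators
\[
 D_a:A\to A,\qquad
 D_a(u)=(1-Q_a\alpha_a)\,\frac{u-s_a(u)}{1-\alpha_a}.
\]
We define $\cH_\phi$ to be the subalgebra of $\End_\C(A)$ generated by $A$
and the $D_a$. Paragraph \ref{coord} makes all these objects explicit, and
shows in particular that they are well defined. For $J\subset S$, we let
$\cH_J$ be the subalgebra generated by $A$ and the $D_a$ with $a\in J$, and
$\fS_J$ the group generated by the $s_a$ with $a\in J$.

\para{Standard modules}\label{standard}
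Let $t\in\cF$, and let $N$ be an element of the sum of the simple root
spaces of $\Lie C$ such that $\Ad(t)N=q^{-1}N$. Let $J\subset S$ be the set
of orbits on which $N$ has non-zero components. We call $(t,N)$ a
\emph{standard pair} if
\begin{equation}\label{dominant}
 \prod_{w\in\fS_J}|(w\alpha_a)(t)|\ge1\qquad\text{for all }a\in S.
\end{equation}
For $a\in J$ we have $Q_a\alpha_a(t)=1$, so the evaluation map
$\ev_t:A\to\C$ satisfies $\ev_t\circ D_a=0$. The line $\C\,\ev_t$ is
therefore a right $\cH_J$-module, and we put
\[
 \cM(t,N)=\C\,\ev_t\otimes_{\cH_J}\cH_\phi .
\]

\begin{thm}
Let $\phi$ be an inertial parameter of a group $\bG$ of $\GL$-type.
\begin{enumerate}
\item[\rm i)] If $(t,N)$ is a standard pair, then $(\varphi_t,N)$ is an
$L$-parameter. Every $L$-parameter extending $\phi$ is conjugate to one of
these.
\item[\rm ii)] There is an equivalence between $\Rep_\phi(G)$ and the
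category $\Mod(\cH_\phi)$ of right $\cH_\phi$-modules under which, for
every standard pair $(t,N)$, the irreducible representation with parameter
$(\varphi_t,N)$ is the unique simple quotient of $\cM(t,N)$.
\end{enumerate}
\end{thm}

\para{Proof of Theorem \ref{main}}
Choose a Borel pair in $C_{\hG'}(\phi')$, and use its image under $\xi$ as
the Borel pair of $C_{\hG}(\phi)$. Since $\xi$ is a homomorphism over $W_F$
and $\phi=\xi\circ\phi'$, it maps $\cF'$ into $\cF$. These are cosets of
tori that $\xi$ identifies, so $\cF'\to\cF$ is an isomorphism of varieties.
Everything in \ref{algebra} and \ref{standard} was defined in terms of
$(C,B,T)$, $\cF$ and conjugation. Hence $\xi$ induces an isomorphism
$\cH_{\phi'}\simto\cH_\phi$, sends a standard pair $(t',N')$ to a standard
pair $(t,N)=(\xi(t'),d\xi(N'))$, and identifies $\cM(t',N')$ with
$\cM(t,N)$. Moreover $\varphi_t=\xi\circ\varphi_{t'}$. By Theorem
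\ref{standard}, the composite
\[
 \Rep_{\phi'}(G')\simeq\Mod(\cH_{\phi'})\simeq\Mod(\cH_\phi)
 \simeq\Rep_\phi(G)
\]
sends every irreducible $\pi'$ to $\xi_*(\pi')$. \qed

\subsection{Comparison with earlier work}

\para{On the proof of Theorem \ref{standard}}
The block has a progenerator $\Pi$, due to Bernstein, whose Whittaker
coinvariants form a free $A$-module of rank one. The algebra $\End_G(\Pi)$
therefore maps to the algebra of all divided difference operators on $A$.
Both algebras are free $A$-modules of the same rank, so the map has a
determinant $\delta\in A$. It vanishes exactly at the points where the
specialization of $\Pi$ has a non-zero degenerate subrepresentation, and
these are known from Bernstein and Zelevinsky. In rank one the zero is
simple, because discrete series cannot be deformed with fixed central
character. This produces the operators $D_a$. Comparing $\delta$ with the
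determinant of their products then shows that they generate. No braid or
quadratic relation has to be checked.

\para{What is avoided, and what is borrowed}
The proof in \cite{Dat} constructs an auxiliary group $\bG_\phi$, factors
$\phi$ through its $L$-group, and follows these factorizations through
restriction of scalars. It then treats separately outer automorphisms, Levi
embeddings, totally ramified base change and simple blocks. For the last
two it uses the theorems of Borel and Rogawski on the Iwahori--Hecke
algebra, and the Hecke algebra isomorphisms of \cite{BK} together with
their compatibility with twisting and induction. None of these steps occurs
here. The results that we quote are all stated in \ref{inputs}.

The closest earlier works are the following. Heiermann \cite{Hei} computed
$\End_G(\Pi)$ without types, for linear and classical groups; see
\cite{Sol} for general groups. He builds generators out of intertwining
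operators, and relies on results of Harish-Chandra and Silberger on the
Plancherel measure. Section \ref{endo} takes the place of that analysis for
linear groups. Aubert, Moussaoui and Solleveld \cite{AMS} attach Hecke
algebras to Langlands parameters of arbitrary groups, using equivariant
homology and graded Hecke algebras. They compare these with the algebras
already known on the $p$-adic side, and observe that this explains Dat's
equivalences. So the idea of defining the algebra on the dual side is not
new, and \ref{algebra} is an elementary substitute for their construction.

The $D_a-1$ are Demazure--Lusztig operators \cite{Lus}, so $\cH_\phi$ is an
affine Hecke algebra, although we never use this. Their link with Whittaker
models appears in \cite{BBL,CS}, and Whittaker functionals serve in
\cite{Sol2,OS} to normalize isomorphisms with Hecke algebras. In those
papers the algebra is known beforehand, whereas we use the Whittaker
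coinvariants to determine it. That Hecke algebras are cut out by conditions
along divisors is the theme of \cite{GKV}. Finally, using the rigidity of
discrete series to bound an order of vanishing is a known device for the
poles of the Plancherel measure, which we remember as being due to Savin.

\section{Details and proofs}

\emph{Notation.} For a standard Levi subgroup $M$ of a product $G$ of
general linear groups, $i_M^G$ and $r_M^G$ denote normalized induction and
restriction along the upper triangular parabolic subgroup. Within one
general linear group we also write induction as a product $\times$. The
letter $\nu$ stands for $|\det|$, and for the corresponding character of a
Weil group.

\subsection{Classical facts}\label{inputs}

\para{Clifford theory}\label{clifford}
Let $v:\Gamma\to\Z$ be a surjective homomorphism with kernel $\Gamma^0$,
and let $R$ be an irreducible representation of $\Gamma$. Assume either
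that $R$ is finite dimensional, or that $R$ is a cuspidal representation of
a $p$-adic general linear group and $v$ is the valuation of the
determinant. Because $\Gamma/\Gamma^0$ is cyclic, there is an integer
$f=f(R)$ such that
\[
 R_{|\Gamma^0}=\bigoplus_{k\in\Z/f}R^k,\qquad \gamma R^k=R^{k+v(\gamma)},
\]
where the $R^k$ are irreducible and pairwise non-isomorphic. The
irreducible representations of $\Gamma$ that contain $R^0$ are the twists
$R\otimes c^v$ with $c\in\C^\times$, and $R\otimes c^v\simeq R$ if and only
if $c^f=1$. Their isomorphism classes are thus indexed by $x\in\C^\times$
if we put
\[
 R[x]=R\otimes c^v,\qquad c^f=x.
\]

\para{Progenerators}\label{bernstein}
Let $\rho$ be an irreducible cuspidal representation of $M$, let $M^0$ be
the common kernel of the unramified characters of $M$, and let $\rho^0$ be
an irreducible summand of $\rho_{|M^0}$. The compactly induced
representation $\Sigma=\ind_{M^0}^M\rho^0$ is projective, and
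$\Pi=i_M^G\Sigma$ is a finitely generated projective generator of the
Bernstein block of $(M,\rho)$. That block is thus equivalent to $\Mod(E)$,
where $E=\End_G(\Pi)$, a module $\cM$ corresponding to $\cM\otimes_E\Pi$.
This is due to Bernstein and holds for any reductive group; see
\cite[1.6]{Roc} and \cite[VI.10.1]{Ren}.

By the geometric lemma \cite[2.12, 5.2]{BZ}, $r_M^Gi_M^G\Sigma$ has a
filtration, functorial in the cuspidal representation $\Sigma$, whose
graded pieces are the conjugates $w\Sigma$ for $w\in N_G(M)/M$.

\para{Whittaker coinvariants}\label{whittaker}
Let $\Wh$ be the functor of coinvariants under the upper unipotent subgroup
with respect to a non-degenerate character. It is exact and commutes with
direct sums. It takes irreducible cuspidal representations to lines
\cite{GK}, and there is an isomorphism of functors
$\Wh\circ\,i_M^G\simeq\Wh$ on $\Rep(M)$; see \cite{Rod} and
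\cite[5.2]{BZ}. We call $\pi$ \emph{degenerate} if $\Wh(\pi)=0$.

\para{Segments}\label{segments}
Let $\rho,\rho'$ be irreducible cuspidal representations of general linear
groups over one $p$-adic field. The following is in
\cite[\S\S1--3 and \S9]{Zel}.
\begin{enumerate}
\item[i)] Unless $\rho'\simeq\nu^{\pm1}\rho$, the product $\rho\times\rho'$
is irreducible and isomorphic to $\rho'\times\rho$.
\item[ii)] The product $\rho\times\nu\rho\times\dots\times\nu^{l-1}\rho$
has a unique irreducible quotient $\St_l(\rho)$, which is essentially
square integrable.
\item[iii)] The product $\rho\times\nu\rho$ is non-split of length two,
with a degenerate subrepresentation $\zeta(\rho)$ and quotient
$\St_2(\rho)$. The product $\nu\rho\times\rho$ is non-split with
subrepresentation $\St_2(\rho)$ and quotient $\zeta(\rho)$.
\end{enumerate}

\para{Rigidity of discrete series}\label{rigid}
\emph{A representation of finite length which has a central character, and
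whose irreducible subquotients are essentially square integrable, is
semisimple.} Indeed, after a twist the central character is unitary.
Casselman's criterion for an admissible representation to be square
integrable modulo the centre \cite[III.1.1]{Wal} involves only the
exponents of its Jacquet modules, and these are the exponents of its
irreducible subquotients. So the representation is square integrable, hence
unitarizable, hence semisimple.

\para{The shape of the Langlands correspondence}\label{llc}
Over each $p$-adic field, the correspondence restricts to a bijection
$\sigma\leftrightarrow\rho$, compatible with twists by characters, between
irreducible representations of the Weil group and irreducible cuspidal
representations. In particular $f(\sigma)=f(\rho)$ and
$\sigma[x]\leftrightarrow\rho[x]$. Put
$\Sp_l(\sigma)=\sigma\oplus\nu\sigma\oplus\dots\oplus\nu^{l-1}\sigma$, with
$N$ killing the last summand and mapping each of the others isomorphically
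onto the next. Every $L$-parameter of $\GL_n$ is a sum
$\bigoplus_{k=1}^r\Sp_{l_k}(\sigma_k)$, and it corresponds to the unique
irreducible quotient of
\[
 \St_{l_1}(\rho_1)\times\dots\times\St_{l_r}(\rho_r).
\]
Here the factors may be put in any order such that no midpoint
$\nu^{(l_k-1)/2}\rho_k$ is the twist of an earlier one by $\nu^s$ with
$s>0$. See \cite[\S\S1.2, 4.2]{Kud}. We need nothing else about the
correspondence.

\para{Divided differences}\label{nil}
Let $A=\C[X_1^{\pm1},\dots,X_e^{\pm1}]$, let $S\subset\{1,\dots,e-1\}$, and
let $\fS$ be the group generated by the transpositions $s_m=(m,m+1)$ for
$m\in S$. Put $\partial_m=(X_m-X_{m+1})^{-1}(1-s_m)$. A product
$\partial_{m_1}\cdots\partial_{m_l}$ vanishes unless
$w=s_{m_1}\cdots s_{m_l}$ is a reduced expression, in which case it depends
only on $w$ and is written $\partial_w$. The ring $A$ is free of rank
$|\fS|$ over $A^\fS$, and
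\[
 \cN:=\End_{A^\fS}(A)=\bigoplus_{w\in\fS}A\,\partial_w .
\]
Indeed, the products $P_w$ of Schubert polynomials for the factors of $\fS$
form a basis of $A$ over $A^\fS$, and the matrix $(\partial_wP_{w'})$ is
unitriangular \cite[Ch.~II, IV, V]{Mac}.

\subsection{The endomorphisms of the progenerator}\label{endo}

\para{Setting}\label{setting}
Let $G=\prod_j\GL_{n_j}(F_j)$. Let $M=M_1\times\dots\times M_e$ be a
standard Levi subgroup, with its diagonal blocks listed in order, and let
$\rho=\rho_1\boxtimes\dots\boxtimes\rho_e$ be irreducible and cuspidal.
Write $m\sim n$ when $M_m$ and $M_n$ lie in the same factor of $G$ and
$\rho_n$ is an unramified twist of $\rho_m$. We assume that the classes of
$\sim$ are intervals and that $\rho_m=\rho_n$ whenever $m\sim n$.

We use the notation of \ref{nil} with $S=\{m: m\sim m+1\}$. If $M_m$ lies
in the $j$-th factor of $G$, put $Q_m=q_j^{f(\rho_m)}$, where $q_j$ is the
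residue cardinality of $F_j$. Then
\[
 \nu\rho_m[x]\simeq\rho_m[x/Q_m].
\]
For $m<n$ with $m\sim n$, put $h_{m,n}=X_m-Q_mX_n$. These are pairwise
non-associate primes of $A$. For $m\in S$, put $D_m=h_{m,m+1}\partial_m$.
Let $\cH\subset\cN$ be the algebra generated by $A$ and the $D_m$, and for
$J\subset S$ let $\cH_J$ be generated by $A$ and the $D_m$ with $m\in J$.

The representation $\Sigma$ of \ref{bernstein} is
$\Sigma_1\boxtimes\dots\boxtimes\Sigma_e$, where
\[
 \Sigma_m=\bigoplus_{k\in\Z}\rho_m^k\otimes z^k
 \ \subset\ \rho_m\otimes\C[z^{\pm1}]
\]
and $g\in M_m$ acts by $\rho_m(g)\otimes z^{v(g)}$. Let $X_m$ act on
$\Sigma_m$ as multiplication by $z^{f(\rho_m)}$. By \ref{clifford} and
Frobenius reciprocity, $\End_M(\Sigma)=A$. As a representation of $M^0$
over $A$, we have $\Sigma\simeq\rho\otimes A$. Since $M^0$ contains all
unipotent elements, \ref{whittaker} shows that
\emph{$\Wh(\Pi)\simeq\Wh(\Sigma)$ is a free $A$-module of rank one.}

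For $y\in(\C^\times)^e$, let $\ev_y:A\to\C_y$ be evaluation at $y$.
Specializing $z$ gives $\Sigma_m/(X_m-y_m)\Sigma_m\simeq\rho_m[y_m]$. So
the right $E$-module $E(y)=\C_y\otimes_AE$ corresponds to
\[
 \Pi(y)=\C_y\otimes_A\Pi\simeq
 i_M^G\bigl(\rho_1[y_1]\boxtimes\dots\boxtimes\rho_e[y_e]\bigr).
\]

\para{The determinant}\label{det}
We first measure the size of $E$.

\begin{lem}
The algebra $E$ is free of rank $|\fS|$ as a left $A$-module, and $A^\fS$
is central in $E$.
\end{lem}

\begin{proof}
We have $E=\Hom_M(r_M^G\Pi,\Sigma)$, and $r_M^G\Pi$ is filtered by the
projective representations $w\Sigma$. If $w\notin\fS$, then $w\Sigma$ and
$\Sigma$ lie in different blocks of $M$. If $w\in\fS$, permuting the tensor
factors gives an isomorphism $w\Sigma\simeq\Sigma$, which permutes the
$X_m$ accordingly. Hence the $A$-bimodule $E$ has a filtration with graded
pieces $Ab_w$ for $w\in\fS$, free of rank one on the left and such that
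$b_wa=w(a)b_w$. This proves the first claim.

Let $K$ be the fraction field of $A$. The right action of $A$ on the
$K$-vector space $K\otimes_AE\supset E$ is triangular, with pairwise
distinct diagonal characters $a\mapsto w(a)$. It is therefore
diagonalizable, and each $a\in A^\fS$ acts as the scalar $a$.
\end{proof}

Choose a generator of the $A$-module $\Wh(\Pi)$. By the lemma, the action
of $E$ on $\Wh(\Pi)$ becomes an algebra homomorphism
\[
 \theta:E\longrightarrow\cN=\End_{A^\fS}(A)
\]
which is the identity on $A$. Let $\delta\in A$ be its determinant, with
respect to some basis of the left $A$-module $E$ and the basis
$(\partial_w)$ of $\cN$.

For $J\subset S$, let $G_J$ be the Levi subgroup obtained from $M$ by
merging the blocks $m$ and $m+1$ for all $m\in J$. The triple
$(G_J,M,\rho)$ is again as in \ref{setting}, with $J$ in place of $S$.
Denote its objects by $\Pi_J$, $E_J$, $\theta_J$. Since
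$\Pi=i_{G_J}^G\Pi_J$, we have a homomorphism $E_J\to E$ and an $E_J$-linear
isomorphism $\Wh(\Pi_J)\simeq\Wh(\Pi)$. We use the latter to choose the
generator of $\Wh(\Pi_J)$. Then $\theta_J$ is the composite of $E_J\to E$
and $\theta$.

\para{Its zeros}\label{zeros}
The specialization of $\theta$ at $y$ is the map of right $E$-modules
\[
 \theta(y):E(y)\longrightarrow\C_y\otimes_A\cN=\Hom_{A^\fS}(A,\C_y),
 \qquad 1\otimes u\longmapsto\ev_y\circ\theta(u).
\]

\begin{lem}
A submodule $\cM\subset E(y)$ corresponds to a degenerate subrepresentation
of $\Pi(y)$ if and only if $\cM\subset\ker\theta(y)$. In particular,
$\delta(y)=0$ if and only if $\Pi(y)$ has a non-zero degenerate
subrepresentation.
\end{lem}

\begin{proof}
We have $\Wh(\cM\otimes_E\Pi)=\cM\otimes_EA$. By exactness of $\Wh$, this
space embeds in $E(y)\otimes_EA=\C_y$. Its image is spanned by the numbers
$\ev_y(\theta(u)a)$ with $1\otimes u\in\cM$ and $a\in A$.
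\end{proof}

\para{Rank one}\label{rankone}
This is where the operators $D_m$ appear.

\begin{lem}
For $J=\{m\}\subset S$, the image of $\theta_J$ is $A\oplus AD_m$.
\end{lem}

\begin{proof}
We may assume that $G=G_J$. Write $h=h_{m,m+1}$. The image of $\theta$ is a
left $A$-submodule of $\cN=A\oplus A\partial_m$ that contains $A$, so it is
$A\oplus\mathfrak b\,\partial_m$ for some ideal $\mathfrak b$. Taking
second exterior powers gives $\mathfrak b=A\delta$.

Now $\Pi(y)$ is the external product of
$\rho_m[y_m]\times\rho_m[y_{m+1}]$ with cuspidal representations. By
\ref{whittaker} and \ref{segments} i), iii), it has a non-zero degenerate
subrepresentation if and only if $h(y)=0$. By Lemma \ref{zeros}, $\delta$
is a unit times $h^k$ for some $k\ge1$. We must show that $k=1$.

Suppose that $k\ge2$. Let $\fa$ be the ideal generated by $h^2$, by
$X_mX_{m+1}-1$, and by the $X_n-1$ for $n\ne m,m+1$. Then
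\[
 A/\fa\simeq\C[X_m]/(X_m^2-Q_m)^2,
\]
and $h\ne0$ in this ring. Since $\delta\partial_m(A)\subset\fa$, every
ideal containing $\fa$ is stable under $E$. So the dual space
$\cM=(A/\fa)^*$ is a right $E$-module whose composition factors are lines,
on each of which $A$ acts through a point $y$ with $h(y)=0$. Such a line is
a simple quotient of $E(y)$. By \ref{segments} ii), all irreducible
subquotients of $\pi=\cM\otimes_E\Pi$ are therefore essentially square
integrable.

Moreover, $\pi$ has a central character. Indeed, a central element of $M_n$
acts on $\Sigma_n$ by a unit of $\C[X_n^{\pm1}]$, that is, by a scalar
times a power of $X_n$. As $\Sigma_m=\Sigma_{m+1}$, a central element of
$G$ acts on $\Pi$ by a scalar times a Laurent monomial in $X_mX_{m+1}$ and
the $X_n$ with $n\ne m,m+1$. Modulo $\fa$ this is a scalar.

By \ref{rigid}, $\pi$ is semisimple. So $\cM$ is a direct sum of lines
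killed by $h$, which contradicts $h\ne0$ in $A/\fa$.
\end{proof}

\para{Any rank}\label{anyrank}
The general case is a comparison of determinants.

\begin{prop}
The map $\theta$ is an isomorphism of $E$ onto $\cH$.
\end{prop}

\begin{proof}
By Lemma \ref{rankone}, $\theta(E)$ contains $\cH$. For each $w\in\fS$,
choose a reduced expression $s_{m_1}\cdots s_{m_l}$ and an element
$u_w\in E$ with $\theta(u_w)=D_{m_1}\cdots D_{m_l}$. The Leibniz rule
$\partial_m\circ a=s_m(a)\partial_m+\partial_m(a)$ gives
\[
 \theta(u_w)\in
 \Bigl(\prod_{\substack{m<n\\ w^{-1}(m)>w^{-1}(n)}}h_{m,n}\Bigr)\partial_w
 +\sum_{\ell(w')<\ell(w)}A\,\partial_{w'} .
\]
A given pair $m<n$ with $m\sim n$ is inverted by half of the elements of
$\fS$. So, if $\varepsilon\in A$ is the determinant of the family $(u_w)$
in our basis of $E$, then
\[
 \varepsilon\,\delta=\prod_{m<n,\ m\sim n}h_{m,n}^{|\fS|/2}.
\]
In particular $\delta\ne0$, and $\theta$ is injective. It remains to show
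that each $h_{m,n}^{|\fS|/2}$ divides $\delta$. For then $\varepsilon$ is a
unit, the $u_w$ form a basis of $E$, and $\theta(E)\subset\cH$.

Let $y$ be a point with pairwise distinct coordinates such that $(m,n)$ is
the one and only pair $(k,l)$ with $k\sim l$ and $y_k=Q_ky_l$. As $Q_m>1$,
such points are dense in the hypersurface $h_{m,n}=0$. The orbit $\fS y$
has $|\fS|$ points. By \ref{segments} i), applying some $s_k$ to a point
$y'$ of this orbit does not change the isomorphism class of $\Pi(y')$,
unless it exchanges the values $y_m$ and $y_n$. This class therefore
depends only on which of these two values comes first in $y'$. Put
$\eta=\rho_m[y_m]$ and $L=G_{\{m\}}$. For a suitable cuspidal
representation $\tau$ of the other blocks of $L$, we get
\[
 \Pi(y)\simeq i_L^G\bigl((\eta\times\nu\eta)\boxtimes\tau\bigr)
 \quad\text{and}\quad
 \Pi(y')\simeq i_L^G\bigl((\nu\eta\times\eta)\boxtimes\tau\bigr),
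\]
the latter for the $|\fS|/2$ points $y'$ in which $y_n$ comes first.

By \ref{segments} iii) and \ref{whittaker}, the representation
$i_L^G(\zeta(\eta)\boxtimes\tau)$ is degenerate, embeds in $\Pi(y)$, and is
a non-zero quotient of each of these $\Pi(y')$. The corresponding module
$\cM$ thus embeds in $\ker\theta(y)$, by Lemma \ref{zeros}. Being a
non-zero quotient of $E(y')$, it contains an eigenvector of $A$ with
character $\ev_{y'}$, namely the image of $1\otimes1$. Hence
\[
 \dim\ker\theta(y)\ \ge\ \dim\cM\ \ge\ |\fS|/2 .
\]
By density, the matrix of $\theta$ has corank at least $|\fS|/2$ modulo
$h_{m,n}$. Its Smith normal form over the discrete valuation ring
$A_{(h_{m,n})}$ shows that $h_{m,n}^{|\fS|/2}$ divides $\delta$.
\end{proof}

\para{Products of Steinberg representations}\label{steinberg}
We now identify $E$ with $\cH$. By the proposition applied to $G_J$, this
identifies $E_J$ with $\cH_J$. The blocks of $G_J$ cut $\{1,\dots,e\}$ into
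intervals, which we call the \emph{$J$-segments}. Suppose that
\begin{equation}\label{linked}
 y_m=Q_my_{m+1}\qquad\text{for all }m\in J.
\end{equation}
Then $\ev_y\circ D_m=0$ for $m\in J$, so $\C\,\ev_y$ is a right
$\cH_J$-module. Let $\St(y,J)$ be the representation of $G_J$ whose factor
on the $J$-segment $[m,m+l-1]$ is $\St_l(\rho_m[y_m])$.

\begin{cor}
The module $\C\,\ev_y\otimes_{\cH_J}\cH$ corresponds to
$i_{G_J}^G\St(y,J)$.
\end{cor}

\begin{proof}
The line $\C\,\ev_y$ is a simple quotient of $E_J(y)$. So
$\C\,\ev_y\otimes_{E_J}\Pi_J$ is an irreducible quotient of $\Pi_J(y)$, and
it is $\St(y,J)$ by \ref{segments} ii). Since induction is exact and
commutes with direct sums,
\[
 i_{G_J}^G\St(y,J)\simeq\C\,\ev_y\otimes_{E_J}\Pi
 \simeq(\C\,\ev_y\otimes_{E_J}E)\otimes_E\Pi.\qedhere
\]
\end{proof}

\subsection{The dual side}

It remains to write the definitions of \ref{algebra} and \ref{standard} in
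coordinates.

\para{Parameters as linear representations}\label{linear}
Let $\Omega$ be the finite $W_F$-set $\bigsqcup_jW_F/W_{F_j}$, with base
points $\omega_j$. Put $V=\bigoplus_{\omega\in\Omega}V_\omega$, where
$V_\omega=\C^{n_j}$ for $\omega$ in the orbit of $\omega_j$. Then
$\hG=\prod_\omega\GL(V_\omega)$, and $\LG$ acts on $V$, with $W_F$
permuting the summands. Let $\hat Z=(\C^\times)^\Omega$ be the centre of
$\hG$. The $V_\omega$ are its weight spaces, so $\hG=\Aut_{\hat Z}(V)$.

We shall apply \ref{clifford} to the groups
\[
 \Gamma=\hat Z\rtimes W_F\quad\text{and}\quad\Gamma^0=\hat Z\rtimes I_F .
\]
A section $\varphi:W_F\to\LG$ amounts to a representation $V_\varphi$ of
$\Gamma$ on $V$ extending the action of $\hat Z$. In the same way, $\phi$
amounts to a representation $V_\phi$ of $\Gamma^0$. In both cases
$\hG$-conjugacy means isomorphism, and $C=\Aut_{\Gamma^0}(V_\phi)$.
Shapiro's bijection sends $(\varphi,N)$ to the family of the spaces
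$V_{\omega_j}$, with their actions of $W_{F_j}$ and $N$. The section
$\varphi$ has semisimple values if and only if these representations of the
$W_{F_j}$ are semisimple.

For an irreducible representation $\sigma$ of $W_{F_j}$, let $\hat Z$ act
on $\sigma$ through its coordinate $\omega_j$, and let $R(\sigma)$ be the
representation induced from $\hat Z\rtimes W_{F_j}$ to $\Gamma$. Looking at
weight spaces, we see that $R(\sigma)$ is irreducible and determines $j$
and $\sigma$. If $\varphi$ comes from an $L$-parameter, $V_\varphi$ is the
sum of the $R(\sigma)$ over the irreducible summands $\sigma$ of the
$V_{\omega_j}$. The restriction of $v$ to $W_{F_j}$ is $r_j$ times the
analogous map for $F_j$, where $q_j=q^{r_j}$. It follows that
\begin{equation}\label{twist}
 f(R(\sigma))=r_jf(\sigma)\quad\text{and}\quad
 R(\sigma[x])\simeq R(\sigma)[x].
\end{equation}

\para{The block of $\phi$}\label{block}
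Choose an extension $\varphi_0$ of $\phi$ with semisimple values, and write
\[
 V_{\varphi_0}=R_1\oplus\dots\oplus R_e,\qquad R_m=R(\sigma_m).
\]
Twisting a summand by a character $c^v$ does not affect $\phi$. We may thus
assume that two summands which are twists of each other are copies of the
same representation. We order the summands by increasing $j$, with equal
ones consecutive. The cuspidal representations
$\rho_m\leftrightarrow\sigma_m$ are then as in \ref{setting}. By
\eqref{twist}, we have $m\sim n$ if and only if $R_m=R_n$, and
\[
 Q_m=q^{f_m},\qquad\text{where } f_m=f(R_m).
\]

Let $\pi$ be irreducible with parameter $(\varphi,N)$. By \ref{clifford},
$\varphi_{|I_F}$ is conjugate to $\phi$ if and only if
$V_\varphi\simeq\bigoplus_mR_m[y_m]$ for some $y$. By \eqref{twist} and
\ref{llc}, this means that $\pi$ has cuspidal support
$\rho_1[y_1]\boxtimes\dots\boxtimes\rho_e[y_e]$. So $\Rep_\phi(G)$ is the
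block of $(M,\rho)$, and Proposition \ref{anyrank} gives an equivalence
\begin{equation}\label{equiv}
 \Rep_\phi(G)\simeq\Mod(\cH).
\end{equation}

\para{The algebra of $\phi$}\label{coord}
We have $V_\phi=\bigoplus_m\bigoplus_{k\in\Z/f_m}R_m^k$, and
$R_m^k\simeq R_n^l$ exactly when $m\sim n$ and $k=l$. So $C$ is a product
of general linear groups, one for each class of $\sim$ and each $k$.
Conjugation by $C$ permutes the Borel pairs transitively and preserves
conjugacy classes of parameters. It is therefore enough to prove Theorem
\ref{standard} for one Borel pair.

We take for $T$ the group of the elements $\tau$ that act by a scalar
$\tau_{m,k}$ on each $R_m^k$. We take for $B$ the Borel subgroup whose
simple root spaces are spanned by the identity maps
\[
 \iota_{m,k}:R_m^k\to R_{m+1}^k,\qquad m\sim m+1,\quad k\in\Z/f_m.
\]
The element $t_0=\varphi_0(\Fr)$ maps $R_m^k$ to $R_m^{k+1}$ and conjugates
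$\iota_{m,k}$ to $\iota_{m,k+1}$. Hence $\cF=Tt_0$, and the orbits of
simple roots are indexed by the set $S$ of \ref{setting}. The $m$-th orbit
has $f_m$ elements, lying in distinct factors of $C$. In particular, the
two meanings of $Q_m$ agree.

Put $X_m(\tau t_0)=\prod_k\tau_{m,k}$. Conjugation by $\tau'\in T$
multiplies $\tau_{m,k}$ by $\tau'_{m,k}/\tau'_{m,k-1}$. So the
$T$-conjugacy classes in $\cF$ are the fibres of $(X_1,\dots,X_e)$, and the
ring of invariant functions is $\C[X_1^{\pm1},\dots,X_e^{\pm1}]$. From
$\Ad(\tau)\iota_{m,k}=(\tau_{m+1,k}/\tau_{m,k})\,\iota_{m,k}$ we get
$\alpha_m=X_{m+1}/X_m$. The element $s_m$ of \ref{algebra} is represented
by the exchange of $R_m$ and $R_{m+1}$, which commutes with $t_0$. So it
exchanges $X_m$ and $X_{m+1}$ and fixes the other variables. Finally,
\[
 \frac{1-Q_m\alpha_m}{1-\alpha_m}=\frac{X_m-Q_mX_{m+1}}{X_m-X_{m+1}},
\]
so the two meanings of $D_m$ agree. Thus $\cH_\phi=\cH$, with the same
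subalgebras $\cH_J$.

\para{Proof of Theorem \ref{standard}}
Let $t=\tau t_0\in\cF$, and put $y_m=X_m(t)$. The subspace $R_m$ is stable
in $V_{\varphi_t}$ and affords $R_m[y_m]$, as one sees by conjugating $t$
under $T$ until $\tau_{m,k}$ is independent of $k$. An element $N$ of the
sum of the simple root spaces with $\Ad(t)N=q^{-1}N$ is then the same as a
family of $\Gamma$-maps
\[
 N_m:\ R_m[y_m]\otimes q^{-v}\simeq R_m[y_m/Q_m]
 \longrightarrow R_{m+1}[y_{m+1}],\qquad m\in S.
\]
Each $N_m$ is zero or bijective, and it can be chosen bijective exactly
when $y_m=Q_my_{m+1}$. So the pairs $(y,J)$ that arise from pairs $(t,N)$
are exactly those satisfying \eqref{linked}. Passing to the spaces
$V_{\omega_j}$, we find that $(\varphi_t,N)$ is the $L$-parameter with one
summand $\Sp_l(\sigma_m[y_m])$ for each $J$-segment $[m,m+l-1]$.

Let $\mu_m$ be the geometric mean of the $|y_n|$ over the $J$-segment
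containing $m$. The product in \eqref{dominant} for the $m$-th orbit is
$(\mu_{m+1}/\mu_m)^{|\fS_J|}$. So $(t,N)$ is standard if and only if
$m\mapsto\mu_m$ is non-decreasing on each class of $\sim$.

Consider now any $L$-parameter extending $\phi$. By \ref{llc} and
\ref{block}, its indecomposable summands have the form
$\Sp_l(\sigma_m[x])$, and the lengths $l$ of those that belong to a given
class of $\sim$ add up to the size of that class. List them, within each
class, by non-decreasing $|x|\,Q_m^{-(l-1)/2}$. This produces a pair
$(y,J)$ that satisfies \eqref{linked} and for which $\mu$ is non-decreasing
on each class. Any $(t,N)$ above it is a standard pair whose parameter is
conjugate to the given one. This proves i).

For ii), we use the equivalence \eqref{equiv}. Let $(t,N)$ be standard. By
Corollary \ref{steinberg}, $\cM(t,N)$ corresponds to $i_{G_J}^G\St(y,J)$.
The midpoint attached to the $J$-segment containing $m$ is $\rho_m[x]$ with
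$|x|=\mu_m$, and twisting by $\nu^s$ with $s>0$ strictly decreases $|x|$.
Within one factor of $G$, midpoints from different classes of $\sim$ are
never unramified twists of each other. The segments are therefore ordered
as required in \ref{llc}. Hence $i_{G_J}^G\St(y,J)$ has a unique
irreducible quotient, and its parameter is $(\varphi_t,N)$. \qed

\end{document}
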